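\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\pr}{\mathrm{Pr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\allowdisplaybreaks

\title{Random Strings Are Optimal De Bruijn Near-Coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How long must a $q$-ary string be if all but an $\varepsilon$ fraction of the
$n$-words are to lie within distance $R$ of one of its windows?  We find the
answer asymptotically when the radius is large, so that the rate tends to zero.
It is $\ln(1/\varepsilon)$ times the sphere-covering bound.  A random string
attains this, and no code, with or without the window structure, does better.
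The proof combines a Gaussian correlation inequality with Lindeberg's method.
The same argument shows that random arrangements of balls are asymptotically
optimal in Euclidean space, which closes the second-order gap between Zador's
bounds for vector quantization.  We end with a bound for the quadratic residues
and some open questions.
\end{abstract}

\section{Introduction} \label{section:introduction}

Let $V$ be the number of points in a Hamming ball of radius $R$ in $[q]^n$, and
put $p=V/q^n$.  A code $\mathcal{C}\subset[q]^n$ \textit{covers} a word if some
codeword is within distance $R$ of it.  The \textit{density}
$\mu=|\mathcal{C}|p$ is the average number of codewords covering a word.  Call
$\mathcal{C}$ an \textit{$\varepsilon$-covering} if it covers all but at most
$\varepsilon q^n$ words, and let $K_\varepsilon(n,R,q)$ be the least size of
one.\\

\noindent Question: What is the least length $M_\varepsilon(n,R,q)$ of a cyclic
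$q$-ary string whose windows of length $n$ form an $\varepsilon$-covering?\\

For example, the windows of length $4$ in $0011$ are $0011$, $0110$, $1100$ and
$1001$.  With radius $1$ they miss only $0000$, $1111$, $0101$ and $1010$, so
$M_{1/4}(4,1,2)\le4$.

The strings with $\varepsilon=0$ are the de Bruijn covering codes of Chung and
Cooper \cite{CC04}.  For fixed $R$ and a prime power $q$, they obtained length
$O(p^{-1}\log n)$ by constructing an $\varepsilon$-covering with $\varepsilon$
a negative power of $n$ and appending the missing words.  They asked whether
the logarithm is necessary.  Vu \cite{Vu05} extended their bound to all
alphabets.  For fixed $R$, Ta and Vu \cite{TV26} have since removed the
logarithm (see also \cite{CETV25}), so that strings are within a constant
factor of the best unrestricted codes \cite{KSV03}.

The logarithm comes from the Poisson law: a random code of density $\mu$ misses
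about $e^{-\mu}$ of the space.  Counting shows only that every code misses at
least $1-\mu$.  Thus
$$
\frac{1-\varepsilon}{p}\le K_\varepsilon(n,R,q)\le
\left\lceil\frac{\ln(1/\varepsilon)}{p}\right\rceil .
$$
The same gap separates the converse and achievability bounds for lossy
compression of a uniform source \cite{KV12}.  For $R=1$ and suitable $n$, the
Hamming codes show that the left side is the truth.  Is there a range in which
the right side is the truth, so that no structure can improve on chance?  We
show that there is.  Throughout, $q\ge2$ is fixed, $n\to\infty$, and
$$
s=\Big(1-\frac1q\Big)n-R .
$$

\begin{theorem} \label{mainthm}
Suppose that $\sqrt n\ln n\le s=o(n)$ and
$\exp(-(n/s)^{1/6})\le\varepsilon\le1/2$.  Then both $M_\varepsilon(n,R,q)$ and
$K_\varepsilon(n,R,q)$ are equal to
$$
(1+o(1))\,\frac{q^n}{V}\,\ln\frac1\varepsilon .
$$
\end{theorem}

In particular, if $\sqrt n\ln n\le s\le n/\ln^7n$ and $\varepsilon=n^{-A}$, the
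shortest string has length $(A+o(1))p^{-1}\ln n$.  For these radii the
logarithm cannot be dropped, and even its coefficient is forced.  The substance
of Theorem \ref{mainthm} is the following lower bound, which assumes nothing
about the structure of the code.

\begin{theorem} \label{poisson}
Suppose that $s/\sqrt n\to\infty$ and $s/n\to0$.  Every code of density
$\mu\le(n/s)^{1/5}$ leaves uncovered a fraction at least
$\exp(-(1+o(1))\mu)$ of $[q]^n$.  The error term is uniform in the code.
\end{theorem}

The conditions on $s$ say that $q^n/V$ tends to infinity but grows
subexponentially.  To my knowledge, this asymptotic optimality of random coding
was not known before.  I have not been able to extend it to a fixed positive
rate; see Section \ref{section:remarks}.

Section \ref{section:preliminaries} contains the correlation inequality and two
elementary estimates.  Theorems \ref{mainthm} and \ref{poisson} are proved in
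Section \ref{section:mainresult}.  Section \ref{section:euclidean} gives the
Euclidean analogue and its consequence for quantization.  Section
\ref{section:bounds} treats a question of Chung and Cooper about quadratic
residues, and Section \ref{section:remarks} lists what remains open.

\section{Preliminaries} \label{section:preliminaries}

Write $G$ for a standard Gaussian vector in $\R^k$, and $\gamma$ for the
standard Gaussian measure on $\R$.  Call a function $f:\R^k\to(0,1]$
\textit{admissible} if it is log-concave, and define
$$
m(f)=\inf_{w\in\R^k}\E\big[f(G)e^{\ip wG}\big].
$$
Taking $w=0$ gives $\E f(G)\ge m(f)$.  Since $f$ is bounded below on the unit
ball, the expectation tends to infinity with $|w|$, and the infimum is
attained.  At a minimizer, $\E[Gf(G)e^{\ip wG}]=0$.

By \v Sid\'ak's inequality \cite{Sid67}, the Gaussian measure of an
intersection of symmetric slabs is at least the product of their measures.  For
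half-spaces this is false.  The next lemma is the substitute we need.  It is a
rank-one form of the correlation inequality for centered functions, which goes
back to Szarek and Werner \cite{SW99} and was proved in general by Nakamura and
Tsuji \cite{NT25}.  We give a short direct proof, using the classical crossing
argument of Karlin and Novikoff \cite{KN63}.

\begin{lemma} \label{product}
Let $F$ be admissible on $\R^k$, let $f$ be admissible on $\R$, and let $v$ be
a unit vector.  Then $F^*(z)=F(z)f(\ip vz)$ satisfies $m(F^*)\ge m(F)m(f)$.
\end{lemma}
\begin{proof}
Let $w$ be a minimizer for $F^*$, and put
$$
g(x)=\E\big[F(G)e^{\ip wG}\,\big|\,\ip vG=x\big].
$$
This function is positive and finite.  It is log-concave, because marginals of
log-concave functions are log-concave (Pr\'ekopa \cite{Pre73}).  By the choice
of $w$,
$$
\int fg\,d\gamma=m(F^*),\qquad \int xfg\,d\gamma=0 .
$$
Let $\tau$ be a minimizer for $f$, and set
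$$
d\nu=f(x)e^{\tau x}\,d\gamma,\qquad h(x)=\frac{m(f)}{m(F^*)}\,g(x)e^{-\tau x}.
$$
The measures $\nu$ and $h\nu$ both have mass $m(f)$ and first moment zero.
Hence
\begin{equation} \label{affine}
\int(h-1)\ell\,d\nu=0\quad\text{for every affine function }\ell .
\end{equation}

We claim that $\int h\,d\gamma\le1$.  Assume that $h$ is not identically $1$.
Since $h$ is log-concave, $\{h\ge1\}$ is an interval.  By (\ref{affine}) with
$\ell=1$, this interval has nonempty interior and is not the whole line.  It is
not a half-line with endpoint $x_0$ either, by (\ref{affine}) with
$\ell=x-x_0$.  So it is $[x_1,x_2]$ with $x_1<x_2$.

The function $\psi(x)=e^{-\tau x}/f(x)$ is log-convex, and therefore convex.
Let $\ell$ be the affine function that agrees with $\psi$ at $x_1$ and $x_2$.
Then $(h-1)(\psi-\ell)\le0$ everywhere, and (\ref{affine}) gives
$$
\int(h-1)\,d\gamma=\int(h-1)\psi\,d\nu\le0 .
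$$
This proves the claim.  Finally,
$$
m(F)\le\E\big[F(G)e^{\ip{w-\tau v}G}\big]=\int ge^{-\tau x}\,d\gamma
\le\frac{m(F^*)}{m(f)} . \qedhere
$$
\end{proof}

For functions close to $1$, the tilt in the definition of $m$ costs almost
nothing.  We obtain a Poisson lower bound that holds for arbitrary
correlations.

\begin{prop} \label{gauss}
Let $X_1,\ldots,X_N$ be jointly Gaussian, each with positive variance, and let
$f_1,\ldots,f_N$ be admissible on $\R$.  Suppose that
$a_j=\E[1-f_j(X_j)]\le\alpha\le1/48$ for all $j$.  Then
$$
\E\prod_jf_j(X_j)\ge\exp\Big(-(1+5\sqrt\alpha)\sum_ja_j\Big).
$$
The same holds when the $f_j$ are indicators of half-lines, and for countably
many variables.
\end{prop}
\begin{proof}
After an affine change in each variable, we may write $X_j=\ip{v_j}G$ with
$v_j$ a unit vector.  Since $m(1)=1$, repeated use of Lemma \ref{product} shows
that the left side is at least $\prod_jm(f_j)$.

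Fix $f=f_j$, $a=a_j$ and $X=X_j$, and let $\phi(\tau)=\E[f(X)e^{\tau X}]$.
Then $\phi(0)=1-a$.  By H\"older's inequality,
$$
|\phi'(0)|=|\E[(1-f(X))X]|\le3^{1/4}a^{3/4},
$$
and, for every $\tau\ne0$,
$$
\phi''(\tau)\ge\E\big[f(X)X^2\mathbf 1_{\tau X\ge0}\big]
\ge\tfrac12-\sqrt{3a}\ge\tfrac14 .
$$
Therefore $m(f)\ge1-a-2\phi'(0)^2\ge1-a-4a^{3/2}$.  As $-\ln(1-t)\le t+t^2$ for
$0\le t\le1/2$, it follows that $-\ln m(f)\le a(1+5\sqrt a)$.

To treat the indicator of $(-\infty,u]$, use $e^{-\lambda\max(x-u,0)}$ and let
$\lambda\to\infty$.  The other half-lines are symmetric, and countable families
follow by monotone convergence.
\end{proof}

We will apply Proposition \ref{gauss} conditionally and then average.  If
$\Lambda\ge0$ is a random variable and $\mathcal{G}$ is an event of probability
at least $1-\delta>0$, then Jensen's inequality on $\mathcal{G}$ gives
\begin{equation} \label{jensen}
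\E\big[\mathbf 1_{\mathcal{G}}e^{-\Lambda}\big]\ge
(1-\delta)\exp\Big(-\frac{\E\Lambda}{1-\delta}\Big).
\end{equation}

From now on put $\theta=s/n$, and let $C$ denote constants that depend only on
$q$.  Let $W$ be a binomial $(n,1/q)$ variable minus its mean, so that
$p=\pr[W\ge s]$.

\begin{lemma} \label{tail}
If $\sqrt n\le s=o(n)$, then $\pr[W\ge s-u]\le pe^{C\theta u}$ for all $u\ge0$.
\end{lemma}
\begin{proof}
Let $b(j)$ be the binomial probabilities, let $T(j)=\sum_{i\ge j}b(i)$, and put
$j_0=n-R$.  Since $1/\theta\le s$, we have
$$
\frac{b(j-1)}{b(j)}=\frac{j(q-1)}{n-j+1}\le1+C\theta
\qquad\text{for }j_0\le j\le j_0+1/\theta .
$$
So each of these $b(j)$ is at least $b(j_0-1)/C$.  Summing them shows that
$T(j_0-1)/T(j_0)\le1+C\theta$.  The tail of a log-concave sequence is
log-concave, so $T(j-1)/T(j)$ obeys the same bound for all $j\le j_0$.
\end{proof}

\section{The Main Result} \label{section:mainresult}

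The probability $p$ may lie far out in the binomial tail, where a Gaussian
approximation is useless.  We therefore condition on all but $k$ coordinates,
with $k$ slightly larger than $\theta^{-2}$.  This is enough coordinates that
no single codeword is likely to cover the word.  It is also few enough that
they can be replaced by Gaussians with a small \textit{relative} error.  The
replacement is Lindeberg's, in the form used for functions of many variables by
Chatterjee \cite{Cha06}.

\begin{proof}[Proof of Theorem \ref{poisson}]
Set
$$
\beta=\theta^{19/20},\qquad L=\theta^{-1/4},\qquad
k=\min\big(n,\lceil\theta^{-41/20}\rceil\big).
$$
Then
\begin{equation} \label{params}
k\beta^3L^3\to0,\qquad \beta L^{3/2}\to0,\qquad
\frac{\theta\ln L}{\beta}\to0,\qquad \frac\mu L\to0 .
\end{equation}
Let $x$ be a uniform word, and let $\xi_i\in\R^q$ have coordinates
$\xi_i(a)=\mathbf 1_{x_i=a}-1/q$.  A codeword $c$ covers $x$ exactly when
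$W_c=\sum_i\xi_i(c_i)$ is at least $s$.  Define the admissible function
$$
f(w)=\exp\big(-Le^{\beta(w-s)}\big),
$$
and put $g=1-f$.  If $x$ is covered, then $\prod_cf(W_c)\le e^{-L}$.  So the
uncovered fraction $U$ satisfies
\begin{equation} \label{soft}
U\ge\E\prod_{c\in\mathcal{C}}f(W_c)-e^{-L}.
\end{equation}
Let the $\zeta_i$ be independent centered Gaussian vectors with the same
covariance as $\xi_i$, independent of $x$.  Write
$$
Y_c=\sum_{i\le n-k}\xi_i(c_i),\qquad Z_c=\sum_{i>n-k}\xi_i(c_i),\qquad
Z'_c=\sum_{i>n-k}\zeta_i(c_i).
$$

\medskip\noindent\textit{Step 1.} We show that
\begin{equation} \label{replace}
\E\prod_cf(W_c)\ge(1-o(1))\,\E\prod_cf(Y_c+Z'_c)-2ke^{-3L}.
\end{equation}
Replace the last $k$ vectors $\xi_i$ by $\zeta_i$, one at a time.  With all the
other vectors fixed, the product is a function of the $i^{\mathrm{th}}$ vector
$u$ of the form
$$
F(u)=\exp\Big(-\sum_ah_ae^{\beta u(a)}\Big),\qquad h_a\ge0 .
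$$
Let $h=\sum_ah_a$, and write $|u|$ for the maximum norm.  Choose $r=C\sqrt L$
so that $\E[(1+|\zeta_i|^2)\mathbf 1_{|\zeta_i|>r}]\le e^{-5L}$.  By
(\ref{params}), $\beta rL\to0$.

If $h>4L$, then $F(u)\le e^{-3L}$ for $|u|\le r$, and so
$\E F(\zeta_i)\le2e^{-3L}$.

If $h\le4L$, then on $|u|\le r$ we have $F(u)=(1+o(1))e^{-h}$, and the third
derivatives of $F$ are at most $C\beta^3L^3e^{-h}$ in absolute value.  Let $Q$
be the quadratic Taylor polynomial of $F$ at $0$.  Then
$$
|F(u)-Q(u)|\le
\begin{cases}
C\beta^3L^3e^{-h}|u|^3&\text{if }|u|\le r,\\
C(1+|u|^2)&\text{if }|u|>r.
\end{cases}
$$
Since $\E Q(\xi_i)=\E Q(\zeta_i)$, this gives
$$
|\E F(\xi_i)-\E F(\zeta_i)|\le C\beta^3L^3e^{-h}+Ce^{-5L}.
$$
Moreover, $e^{-h}\le3\,\E F(\zeta_i)$.

In both cases, therefore,
$$
\E F(\xi_i)\ge(1-C\beta^3L^3)\,\E F(\zeta_i)-2e^{-3L}.
$$
Average over the other vectors and iterate $k$ times.  By (\ref{params}), we
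obtain (\ref{replace}).

\medskip\noindent\textit{Step 2.} We show that, for each codeword,
\begin{equation} \label{mean}
\E g(Y_c+Z'_c)\le(1+o(1))p .
\end{equation}
With $t=Le^{\beta(w-s)}$, we have $g=1-e^{-t}$, $g'=\beta te^{-t}$ and
$g'''=\beta^3(t-3t^2+t^3)e^{-t}$.  Hence $0\le g'\le\beta g$ and
$|g'''|\le C\beta^3g$.  In particular, $g(w+u)$ is within a factor
$e^{\beta|u|}$ of $g(w)$.  Taylor's theorem now yields, for all $w$ and $a$,
$$
\E g(w+\zeta_i(a))\le\E g(w+\xi_i(a))+C\beta^3g(w)
\le(1+C\beta^3)\,\E g(w+\xi_i(a)).
$$
So the left side of (\ref{mean}) is at most $(1+o(1))\E g(W)$.  Let $\eta$ be
an independent exponential variable of mean $1$.  Then
$g(w)\le\min(1,t)=\pr[\eta\ge-\ln t]$, and Lemma \ref{tail} gives
$$
\E g(W)\le\pr\Big[W\ge s-\frac{\ln L+\eta}\beta\Big]
\le p\,\E\exp\Big(\frac{C\theta(\ln L+\eta)}\beta\Big)=(1+o(1))p .
$$

\medskip\noindent\textit{Step 3.} Let
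$a_c=\E[g(Y_c+Z'_c)\mid x_1,\ldots,x_{n-k}]$.  Fix a constant $B\ge4$, and put
$\alpha=2e^{-B^2/2}$.  We show that the event
$$
\mathcal{G}=\{a_c\le\alpha\text{ for all }c\in\mathcal{C}\}
$$
has probability $1-o(1)$.  If $k=n$, this follows from (\ref{mean}), because
$p\to0$.  So suppose that $k<n$.  Then $\theta^2k\ge\theta^{-1/20}$ and
$\beta\sqrt k\ge\theta^{-3/40}$.

The variance of $Z'_c$ is at most $k/4$.  If $Y_c\le s-B\sqrt k$, it follows
that
$$
a_c\le\pr\big[Z'_c>B\sqrt k/2\big]+g\big(s-B\sqrt k/2\big)
\le e^{-B^2/2}+Le^{-\beta B\sqrt k/2}\le\alpha .
$$
It remains to bound the probability that $Y_c>s-B\sqrt k$.  Given any value of
$W_c$ that is at least $s$, the variable $Z_c+k/q$ is hypergeometric, and $Z_c$
has mean at least $\theta k$.  Hoeffding's inequality for sampling without
replacement \cite{Hoe63} gives
$$
\pr[Z_c\le\theta k/2\mid W_c\ge s]\le e^{-\theta^2k/2}.
$$
For large $n$ we have $2B\sqrt k\le\theta k/2$.  Since $Y_c$ and $Z_c$ are
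independent,
$$
\pr\big[Y_c>s-B\sqrt k\big]\;\pr\big[B\sqrt k\le Z_c\le2B\sqrt k\big]
\le pe^{-\theta^2k/2}.
$$
By the central limit theorem, the second factor on the left is bounded below by
a positive constant depending on $B$ and $q$.  Summing over the codewords,
$$
1-\pr[\mathcal{G}]=O\big(\mu\exp(-\theta^{-1/20}/2)\big)=o(1).
$$

\medskip\noindent\textit{Step 4.} The $Z'_c$ are jointly Gaussian and
independent of $x$.  On $\mathcal{G}$, apply Proposition \ref{gauss} to the
functions $f(Y_c+\cdot\,)$.  By (\ref{mean}), $\E\sum_ca_c\le(1+o(1))\mu$, so
(\ref{jensen}) gives
$$
\E\prod_cf(Y_c+Z'_c)\ge(1-o(1))\exp\big(-(1+5\sqrt\alpha+o(1))\mu\big).
$$
The subtracted terms in (\ref{soft}) and (\ref{replace}) total $O(e^{-L})$,
since $k\le L^{12}$.  They are negligible because $\mu=o(L)$ and $L\to\infty$.
As $B$ was arbitrary,
$$
U\ge(1-o(1))\exp(-(1+o(1))\mu).
$$
This is the required bound if $\mu$ stays away from $0$.  Along a subsequence
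on which $\mu\to0$, it follows instead from $U\ge1-\mu$.
\end{proof}

To match this with a string, we show that overlapping windows of a random
string seldom cover the same word.

\begin{proof}[Proof of Theorem \ref{mainthm}]
Fix $0<\delta<1$.  By Theorem \ref{poisson}, a code of density at most
$(1-\delta)\ln(1/\varepsilon)$ leaves more than an $\varepsilon$ fraction
uncovered when $n$ is large.  Since $K_\varepsilon\le M_\varepsilon$, it
suffices to find a suitable string of length
$M=\lceil(1+\delta)p^{-1}\ln(1/\varepsilon)\rceil$.  Choose its symbols
independently and uniformly.

Put $\sigma^2=(q-1)/q^2$.  The standard estimate for binomial tails gives
$$
p=\exp\Big(-\big(\tfrac12+o(1)\big)\frac{s^2}{n\sigma^2}\Big),
$$
which is smaller than every fixed power of $1/n$.  For a word $x$ and
$1\le j<n$, let $D_j$ count the indices $i\le n-j$ with $x_i=x_{i+j}$.  Call
$x$ \textit{regular} if $D_j\le(n-j)/q+n/8$ for all $j$.  For uniform $x$, the
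variable $D_j$ is binomial $(n-j,1/q)$.  So at most a fraction $ne^{-n/32}$ of
all words are irregular.

Fix a regular $x$, and consider two windows at offset $j<n$.  The sum of their
centered numbers of agreements with $x$ is a sum of independent terms, one for
each symbol of the string, each at most $2$ in absolute value.  Its variance is
$$
2n\sigma^2+\frac2q\Big(D_j-\frac{n-j}q\Big)\le\frac52n\sigma^2 .
$$
If both windows cover $x$, this sum is at least $2s$.  By Bernstein's
inequality, that has probability at most
$$
\exp\Big(-\big(\tfrac45-o(1)\big)\frac{s^2}{n\sigma^2}\Big)\le p^{3/2}.
$$

Let $N=\lceil p^{-1/2}\rceil$.  A block of $N+n-1$ consecutive symbols contains
$N$ windows.  By Bonferroni's inequality, one of them covers $x$ with
probability at least
$$
Np-Nnp^{3/2}-N^2p^2=(1-o(1))Np .
$$
The string contains $(1-o(1))M/N$ disjoint blocks, and they are independent.
Thus $x$ is uncovered with probability at most
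$\exp(-(1-o(1))Mp)\le\varepsilon^{1+\delta/2}$.  The expected uncovered
fraction is therefore at most
$\varepsilon^{1+\delta/2}+ne^{-n/32}\le\varepsilon$.
\end{proof}

\section{A Euclidean Perspective} \label{section:euclidean}

In $\R^n$ we can perturb a point by a true Gaussian vector, so no replacement
step is needed and the admissible range of densities is much wider.  Let
$\mathcal{P}\subset\R^n$ be periodic, that is, a finite union of translates of
a lattice.  The \textit{density} of the unit balls centered on $\mathcal{P}$ is
the average number of them that contain a point.

\begin{theorem} \label{balls}A periodic arrangement of unit balls in $\R^n$ with density $\mu\le n/\ln^3n$
leaves uncovered a fraction at least $\exp(-(1+o(1))\mu)$ of space, uniformly
in the arrangement.
\end{theorem}

Independent uniform centers on a large torus show that the bound is sharp.  The
range of $\mu$ is within a polylogarithmic factor of the best possible, since
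Rogers \cite{Rog57} constructed coverings of density $O(n\log n)$.  For
complete coverings, Coxeter, Few and Rogers \cite{CFR59} proved a lower bound
of order $n$ by a different method.

\begin{proof}
Put $T=(\ln n)^{5/4}$, $\lambda=\sqrt T/n$ and $\Delta=3n/(\ln n)^{3/2}$.  Let
$y$ be uniform in a period cell, let $G$ be a standard Gaussian vector in
$\R^n$, and set $x=y+\lambda G$.  For each value of $G$, the point $x$ is
uniform modulo the lattice.  For $c\in\mathcal{P}$, define the event
$$
H_c=\big\{|y-c|^2+2\lambda\ip G{y-c}\le1-\lambda^2(n-\Delta)\big\},
$$
where $|\cdot|$ is now the Euclidean norm.  Equivalently,
$$
H_c=\big\{|x-c|^2\le1+\lambda^2(|G|^2-n+\Delta)\big\}.
$$
If no $H_c$ occurs and $|G|^2\ge n-\Delta$, then $x$ is uncovered.  The lower
tail of the chi-squared distribution satisfies
\begin{equation} \label{chi}
\pr\big[|G|^2<n-\Delta\big]\le e^{-\Delta^2/(4n)}
=\exp\Big(-\frac{9n}{4\ln^3n}\Big).
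\end{equation}

Let $a_c=\pr[H_c\mid y]$ and $\kappa=T/(2n)$.  Conditioning on $G$ in the
second description of $H_c$, and using $1+t\le e^t$, we find
$$
\E\sum_ca_c\le\mu\,\E e^{\kappa(|G|^2-n+\Delta)}
=\mu\,e^{\kappa\Delta+O(n\kappa^2)}=(1+o(1))\mu .
$$
Let $\mathcal{G}$ be the event that no center lies within distance $1-T/(4n)$
of $y$.  It fails with probability at most $\mu e^{-T/4}=o(1)$.

Given $y$, the event $H_c$ says that $G$ lies in a half-space.  With $r=|y-c|$,
the signed distance of this half-space from the origin is
$$
\frac{r^2-1+\lambda^2(n-\Delta)}{2\lambda r}.
$$
On $\mathcal{G}$, the numerator is at least $T/(3n)$.  So the distance is at
least $\sqrt T/12$ when $r\le2$, and it is at least $1/(2\lambda)$ when $r>2$.
Thus $\sup_ca_c=o(1)$, uniformly on $\mathcal{G}$.

By Proposition \ref{gauss} and (\ref{jensen}), the probability that no $H_c$
occurs is at least $(1-o(1))\exp(-(1+o(1))\mu)$.  The right side of (\ref{chi})
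is negligible in comparison.  As before, the bound $1-\mu$ handles $\mu\to0$.
\end{proof}

Define the quantization constant $\mathsf{G}_n$ as the infimum of
$n^{-1}\E\,\mathrm{dist}(x,\mathcal{P})^2$, where $x$ is uniform in a period
cell and $\mathcal{P}$ ranges over periodic sets with one point per unit
volume.  Zador \cite{Zad82} proved that
\begin{equation} \label{zador}
\frac{\Gamma(1+n/2)^{2/n}}{(n+2)\pi}\le\mathsf{G}_n\le
\frac{\Gamma(1+n/2)^{2/n}\,\Gamma(1+2/n)}{n\pi}.
\end{equation}
The lower bound compares each Voronoi cell with a ball, and the upper bound
comes from random points.  Conway and Sloane \cite{CS85} conjectured an
improvement of the former.  The two sides of (\ref{zador}) have the form
$(2\pi e)^{-1}(1+(\ln(\pi n)-2b+o(1))/n)$, with $b=1$ on the left and with $b$
equal to Euler's constant $\gamma_0$ on the right.  The upper bound is the
correct one.

\begin{cor}
As $n\to\infty$,
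$$
\mathsf{G}_n=\frac1{2\pi e}
\left(1+\frac{\ln(\pi n)-2\gamma_0+o(1)}{n}\right).
$$
\end{cor}
\begin{proof}
Let $v_n=\pi^{n/2}/\Gamma(1+n/2)$ be the volume of the unit ball, and put
$X=v_n\,\mathrm{dist}(x,\mathcal{P})^n$.  For each fixed $\mu>0$, Theorem
\ref{balls} applied to a rescaling of $\mathcal{P}$ gives
$\pr[X>\mu]\ge e^{-\mu}-o(1)$, uniformly in $\mathcal{P}$.  Also,
$\pr[X\le\mu]\le\mu$.  Now
$$
\E\ln X=\int_1^\infty\pr[X>\mu]\frac{d\mu}\mu
-\int_0^1\pr[X\le\mu]\frac{d\mu}\mu .
$$
Apply Fatou's lemma to the first integral, and its dominated reverse form to
the second.  This shows that
$$
\liminf_{n\to\infty}\E\ln X\ge
\int_1^\infty\frac{e^{-\mu}}\mu\,d\mu-\int_0^1\frac{1-e^{-\mu}}\mu\,d\mu
=-\gamma_0 .
$$
By Jensen's inequality,
$$
\E\,\mathrm{dist}(x,\mathcal{P})^2=v_n^{-2/n}\,\E X^{2/n}
\ge v_n^{-2/n}\exp\Big(-\frac{2\gamma_0+o(1)}n\Big).
$$
Stirling's formula gives
$v_n^{-2/n}=\frac n{2\pi e}(\pi n)^{1/n}(1+O(n^{-2}))$, and the result follows
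from the upper bound in (\ref{zador}).
\end{proof}

\section{Bounds for Quadratic Residues} \label{section:bounds}

Chung and Cooper also asked whether the quadratic residues modulo a prime $P$
form a near-covering once $P$ has order $2^n/n^R$.  They observed that small
Fourier coefficients modulo $P$ cannot settle this.  Fourier analysis on the
cube gives a partial answer, at every radius.  Let $\chi$ be the Legendre
symbol modulo $P$, modified so that $\chi(0)=1$.

\begin{prop} \label{residues}
Let $q=2$ and $\mu=Pp$.  The windows of length $n$ of the cyclic string
$(\chi(0),\ldots,\chi(P-1))$ cover all but a fraction $n^2/\mu$ of
$\{\pm1\}^n$.
\end{prop}
\begin{proof}
We may assume that $P\ge n^2$, since otherwise the bound exceeds $1$.  Let
$N(x)$ count the windows covering $x$, so that $N$ has mean $\mu$.  Let $b$ be
the indicator of the ball about the all-ones word.  The Fourier coefficient of
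$N$ at $S\subset[n]$ is $\hat b(S)A_S$, where
$$
A_S=\sum_{j\bmod P}\ \prod_{i\in S}\chi(j+i).
$$
Weil's theorem \cite[Theorem 5.41]{LN97} bounds the quadratic character sum of
a squarefree polynomial of degree $d\ge1$ by $(d-1)\sqrt P$.  Changing
$\chi(0)$ affects $|S|$ terms, so $|A_S|\le(|S|-1)\sqrt P+|S|\le n\sqrt P$ for
$S\ne\emptyset$.  By Parseval's identity, the variance of $N$ is at most
$n^2P\sum_S\hat b(S)^2=n^2\mu$.  Chebyshev's inequality completes the proof.
\end{proof}

In particular, if $R$ is fixed and $P=\Omega(2^n/n^R)$, then all but $O(1/n)$
of the words lie within distance $R+3$ of a window.

\section{Remarks and Further Questions} \label{section:remarks}

The main limitation of Theorem \ref{poisson} is the condition $s=o(n)$.  It
ensures that changing the radius by one changes $V$ by a factor $1+o(1)$, which
is what allows single symbols to be replaced by Gaussians.  Does the theorem
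remain true for $R=\rho n$, with any fixed $0<\rho<1-1/q$?  Some restriction on
$R$ is necessary.  For fixed $R$, the strings of \cite{TV26} cover everything
at bounded density, so the Poisson bound fails.  It would be interesting to
know where the change takes place.

We have not determined the length of the shortest complete de Bruijn covering
code of large radius.  The exponent $1/5$ in Theorem \ref{poisson} was chosen
for convenience.  If the Poisson bound persisted up to $\mu=o(n)$, it would
follow that complete coverings in this range need density of order $n$, which
is what a random code requires.

Finally, Proposition \ref{residues} loses a factor $n^2$ against the question
of Chung and Cooper.  Do the quadratic residues cover almost every word as soon
as $\mu\to\infty$?  If they obey the Poisson law, then by Theorem \ref{poisson}
they are asymptotically optimal near-coverings of large radius.

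\end{document}
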